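\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\st}{\mathrm{start}}
\newcommand{\en}{\mathrm{end}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Emb}{\textsc{Emb}}
\newcommand{\Down}{\textsc{Down}}
\newcommand{\Left}{\textsc{Left}}
\newcommand{\Right}{\textsc{Right}}
\newcommand{\Thr}{\textsc{Threshold}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RS}{\mathrm{RS}}

\title{The Tree Inclusion Problem:\\ In Polylogarithmic Space and Polynomially Faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree inclusion problem asks whether deleting nodes from a rooted, ordered, labeled tree $T$ can produce a given tree $P$. Bille and G{\o}rtz solved it in linear space, with a worst-case time that is a logarithmic factor below quadratic. Let $n_P$ and $n_T$ be the sizes of the trees. We show that on read-only input the problem can be solved in $O(\log^9 n_T)$ working space and expected time
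\[
 n_T^{1+o(1)}\,n_P^{1-\epsilon},
\]
where $\epsilon>0$ is a constant. This reduces the space exponentially and, at the same time, the worst-case time polynomially.

We also determine when almost linear time is possible for algorithms that, like ours, only test labels for equality. Let $h$ bound the Strahler number of $P$. For every fixed $h$ the deterministic complexity is $\Theta(n_T\log^h n_T)$, and expected time $n_T^{1+o(1)}$ is achievable if and only if $h=o(\log n_T)$. In particular, no such algorithm solves the general problem in almost linear time.
\end{abstract}

\section{Introduction}
All trees considered here are rooted, have ordered siblings, and carry a label on each node. When a node is \emph{deleted}, its children take its place, in order, among the children of its parent. We write $P\sqsubseteq T$, and say that $T$ \emph{includes} $P$, if a sequence of deletions turns $T$ into $P$. In the \emph{tree inclusion problem} we must list the nodes $u$ of $T$ whose subtree $T(u)$ includes $P$. The standard application is querying XML, where $T$ is a document and $P$ prescribes the nesting and order of some of its elements.

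Let $n_S$, $l_S$, and $d_S$ be the size, number of leaves, and depth of a tree $S$, and assume $n_P\le n_T$. The problem goes back to Knuth~\cite{Knuth}. Kilpel\"ainen and Mannila~\cite{KM} solved it in $O(n_Pn_T)$ time and space, and Chen~\cite{Chen} reduced the time to $O(l_Pn_T)$. Bille and G{\o}rtz~\cite{BG} obtained $O(n_T)$ space and time
\[
O\Big(\min\Big\{l_Pn_T,\ \ l_Pl_T\log\log n_T+n_T,\ \ \frac{n_Pn_T}{\log n_T}+n_T\log n_T\Big\}\Big).
\]
We improve both the space and the worst-case time of their theorem with a single algorithm.

\begin{theorem}\label{thm:main}
There is a constant $\epsilon>0$ such that a Las Vegas algorithm solves the tree inclusion problem in $O(\log^9 n_T)$ working space and expected time $n_T^{1+O(1/\log\log n_T)}\,n_P^{1-\epsilon}$.
\end{theorem}

Our $\epsilon$ is extremely small, and the natural goal is almost linear time. The next two theorems show for which patterns this goal can be reached. The \emph{Strahler number} $h_P$ is the depth of the largest complete binary tree included in $P$, ignoring labels. Thus $h_P\le\min\{d_P,\log l_P\}$.

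\begin{theorem}\label{thm:strahler}
Let $h=h_P$. The tree inclusion problem can be solved in $O(n_T)$ space
\begin{itemize}
\item[(i)] deterministically in $O(n_T\log^h n_T)$ time, for every fixed $h$, and
\item[(ii)] by a Las Vegas algorithm in expected time $2^{O(h)}\binom{\lfloor\log n_P\rfloor+h}{h}\cdot O(n_T\log^2 n_T)$, which is $n_T^{1+o(1)}$ whenever $h=o(\log n_T)$.
\end{itemize}
\end{theorem}

A \emph{comparison algorithm} knows the shapes of both trees and may compute for free, but it learns about labels only by testing two nodes for equal labels. All our algorithms are of this kind, as are the algorithm of~\cite{KM} and the $O(l_Pn_T)$ algorithm of~\cite{BG}.

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that the following holds for $1\le h\le\gamma\log n$. On instances with $n_T\le n$ and $h_P\le d_P\le h$, in the worst case,
\begin{itemize}
\item[(i)] a deterministic comparison algorithm makes $\Omega\big(n\,(\gamma h^{-1}\log n)^h\big)$ comparisons, and
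\item[(ii)] a randomized comparison algorithm with error at most $1/3$ makes $\Omega(2^hn)$ comparisons in expectation.
\end{itemize}
\end{theorem}

In this model, therefore, Theorem~\ref{thm:strahler}(i) is optimal, the range $h=o(\log n_T)$ cannot be extended, and the general problem has complexity between $n^{1+\Omega(1)}$ and $n^{2-\Omega(1)}$. We do not determine the exponent, and we prove no lower bound for algorithms that sort or hash labels.

\subsection{Techniques}
Like Bille and G{\o}rtz we compute \emph{deep occurrences}, the minimal subtrees of $T$ that include a subtree of $P$. They compute these throughout $T$ for every node of $P$. We compute them on demand, in intervals of $T$. We fix a downward path in $P$ and test an interval by a greedy \emph{pass}, in the spirit of~\cite{KM}, which searches recursively for the subtrees hanging off the path. A pass charges each position of $T$ to only one of these subtrees.

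Locating a deep occurrence by binary search takes $O(\log n_T)$ passes, and this factor compounds in the recursion. We choose the pivots at random so that the passes quickly stabilize on the large hanging subtrees. In effect, the $r$th largest is then searched for in only an $O(1/r)$ fraction of the text. Sampling in the style of Clarkson~\cite{Clarkson} lets us keep only a polylogarithmic summary of the stable part. Finally, a biased coin decides for each of the few largest subtrees whether to search for it on demand or once in advance. This turns a constant-factor loss per level of recursion into a constant-factor gain.

For the lower bounds we encode in the trees an iterated Boolean function, each level of which forces many passes.

We use a word RAM with $\Theta(\log n_T)$-bit words. Space is the number of words used besides the read-only input and the write-only output.

\subsection{Related Work}
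Unordered tree inclusion is NP-complete~\cite{KM}. G\"otz, Koch, and Martens~\cite{GKM} showed that the variant in which the mapping need be neither injective nor order preserving is complete for logarithmic space. Under the strong exponential time hypothesis, there is no strongly subquadratic algorithm for unordered subtree isomorphism~\cite{ABHVZ}, or for finding the shortest substring that contains a given subsequence~\cite{BGMSW}.

Chen and Chen have claimed top-down algorithms for ordered tree inclusion with running times $O(n_T\log d_P)$~\cite{CC15} and $O(n_T\min\{d_P,l_P\})$~\cite{CC18}. Section~\ref{sec:lower} shows that no comparison algorithm attains either bound, even for deciding $P\sqsubseteq T$. We therefore take~\cite{BG} as the baseline.

\subsection{Outline}
Section~\ref{sec:def} fixes notation and Section~\ref{sec:frame} gives the framework shared by our algorithms. Section~\ref{sec:simple} presents the deterministic algorithm, Section~\ref{sec:fast} the randomized ones, and Section~\ref{sec:lower} the lower bounds.

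\section{Notation and Definitions}\label{sec:def}
Until Section~\ref{sec:lower} we write $n=n_T$ and assume that $n$ exceeds a suitable constant. Logarithms are binary, $H_\ell=\sum_{r\le\ell}1/r$, and $|P(v)|$ is the size of the subtree rooted at $v$. Each input tree is stored as its string of balanced parentheses. A parenthesis holds the label of its node and the position of its mate. This gives subtree sizes, first and last children, and adjacent siblings in constant time.

\paragraph{Windows}
The \emph{points} $0,\dots,2n$ are the gaps in the string of $T$. A \emph{window} $W=[a,b]$ is an interval of points, and $|W|=b-a+1$. If the parentheses of $u$ are the $i$th and $j$th symbols, let $\st(u)=i-1$ and $\en(u)=j$. The \emph{outer} and \emph{inner} windows of $u$ are $[u]=[i-1,j]$ and $(u)=[i,j-1]$. The node $u$ \emph{lies in} $W$ if $[u]\subseteq W$.

\paragraph{Deep Occurrences}
An \emph{embedding} of a forest is an injective map into $T$ that preserves labels, and preserves ancestry and left-to-right order in both directions. Inclusion is equivalent to the existence of an embedding~\cite{KM}. A forest \emph{embeds in} $W$ if it has an embedding using only nodes that lie in $W$. Let $\emb(v)$ be the set of nodes $u$ such that $T(u)$ includes $P(v)$ but no proper descendant of $u$ has this property. The nodes of $\emb(v)$ are ordered from left to right, and each ends no later than the next one starts.

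It suffices to produce $\emb(\mathrm{root}(P))$ from left to right. Indeed, $T(u)$ includes $P$ iff the first deep occurrence starting at or after $\st(u)$ lies in $[u]$. A concurrent preorder scan thus gives the required output in $O(n)$ time and constant space.

\paragraph{Spines}
A \emph{spine} of $v$ is a downward path $v=v_0,\dots,v_d$ in $P$, not necessarily ending in a leaf. The children of spine nodes that are not on the spine are the \emph{side nodes}. We list them as $c_1,c_2,\dots$ by nonincreasing subtree size and call $r$ the \emph{rank} of $c_r$. Their subtrees are disjoint, so $|P(c_r)|\le|P(v)|/r$.

The Strahler number $h(v)$ of $P(v)$ is $0$ for a leaf. Otherwise it is the maximum over the children of $v$, plus one if that maximum is attained at least twice. The \emph{Strahler spine} repeatedly moves to a child of largest Strahler number until it reaches a leaf. All its side nodes $c$ have $h(c)<h(v)$. Pointers for all Strahler spines can be computed in $O(n_P)$ time and space.

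\section{Computing Deep Occurrences}\label{sec:frame}
We describe a procedure $\Emb(v,W)$ that outputs the nodes of $\emb(v)$ lying in $W$. Fix a spine of $v$. For a side node $c$ and a window $J\subseteq W$, a \emph{request} $(c,J)$ asks for the nodes of $\emb(c)$ lying in $J$. Its \emph{volume} is $|J|$. Unless stated otherwise it is answered by calling $\Emb(c,J)$. Answers are consumed as they arrive, and their order and any repetitions will not matter.

\subsection{Passes}
For each side node $c$ let $X_c=\emb(c)$. In Section~\ref{sec:fast} we will replace some of these sets by subsets. A \emph{step} maps a window $J=[a,b]$ to a set of disjoint subwindows.
\begin{description}
\item[$\Down(\alpha)$:] Return the inner windows of the topmost nodes among those that lie in $J$ and have label $\alpha$.
\item[$\Left(c)$:] Select the first node $z\in X_c$ lying in $J$ and return $[\en(z),b]$. Return nothing if there is no such node.
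\item[$\Right(c)$:] Select the last node $z\in X_c$ lying in $J$ and return $[a,\st(z)]$. Return nothing if there is no such node.
\end{description}
The spine defines a sequence of steps $o_1,o_2,\dots$. For $i=0,\dots,d$ we take $\Down$ with the label of $v_i$, then $\Left(c)$ for the children $c$ to the left of $v_{i+1}$ from left to right, and then $\Right(c)$ for those to its right from right to left. All children of $v_d$ get $\Left$ steps. For the spines we use, this sequence can be traversed in either direction in constant time per step.

The \emph{pass from $W$} starts with $\mathcal S_0=\{W\}$ and obtains $\mathcal S_i$ by applying $o_i$ to every window of $\mathcal S_{i-1}$. It \emph{succeeds} if the final set is nonempty.

\begin{lemma}\label{lem:pass}
If $X_c=\emb(c)$ for all $c$, the pass from $W$ succeeds iff $P(v)$ embeds in $W$.
\end{lemma}
\begin{proof}
A tree with root label $\alpha$ embeds in $J$ iff the forest below its root embeds in $(u)$ for some node $u$ labeled $\alpha$ that lies in $J$. We may take $u$ topmost. A forest $P(c)F$ embeds in $J$ iff $\Left(c)$ returns a window in which $F$ embeds, since no image of $c$ in $J$ ends before the selected node. The case of $\Right$ is symmetric. By induction, $P(v)$ embeds in $W$ iff the part not yet processed embeds in a window of $\mathcal S_i$. At the end that part is empty.
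\end{proof}

A pass can also be run backwards. For $J=[a,b]$ define the window $o^*(J)$ as follows. For $\Down(\alpha)$ it is $[u]$, where $u$ is the lowest node labeled $\alpha$ with $J\subseteq(u)$. For $\Left(c)$ it is $[\st(z),b]$, where $z$ is the last node of $X_c$ with $\en(z)\le a$. The definition for $\Right(c)$ is symmetric. If the required node does not exist, $o^*(J)$ is undefined. Computing $o_1^*(\cdots o_i^*(J)\cdots)$ is a \emph{reverse pass}.

\begin{lemma}\label{lem:reverse}
For any sets $X_c\subseteq\emb(c)$, some window of $\mathcal S_i$ in the pass from $W$ contains $J$ iff $o_1^*(\cdots o_i^*(J)\cdots)$ is defined and contained in $W$. In particular, this property is preserved when $W$ grows.
\end{lemma}
\begin{proof}
By induction it suffices to consider one step $o$ applied to a window $W=[a',b']$. A result of $\Down(\alpha)$ contains $J$ iff some node $u$ labeled $\alpha$ with $J\subseteq(u)$ lies in $W$. These nodes are nested, so it suffices to check the lowest. The result of $\Left(c)$ contains $J$ iff $b\le b'$ and some $z\in X_c$ has $a'\le\st(z)$ and $\en(z)\le a$. It suffices to check the last $z$ with $\en(z)\le a$. The case of $\Right$ is symmetric.
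\end{proof}

\begin{lemma}\label{lem:cost}
A pass from $W$, or a reverse pass that is abandoned when it leaves $W$, makes requests of total volume $O(|W|)$. Apart from the requests it uses $O(|W|)$ time and $O(\log n)$ space.
\end{lemma}
\begin{proof}
For $\Down$ we scan $J$ and jump over each node found. For $\Left(c)$ we request $[a,\min\{b,a+2^j\}]$ for $j=0,1,\dots$ until a node is found or $b$ is reached, and symmetrically for $\Right(c)$. Each application of a step removes at least one point, and its time and volume are proportional to the number of points it removes. We process windows depth first and continue with the largest result of each $\Down$ last, by tail recursion. The stack then has depth $O(\log n)$.

In a reverse pass we use the same doubling outwards. To reverse $\Down(\alpha)$ we scan leftwards from $J$ to the first opening parenthesis of a node $u$ labeled $\alpha$ with $J\subseteq(u)$. The cost of a step is proportional to the number of points added, except for one abandoned step of cost $O(|W|)$.
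\end{proof}

\subsection{Reduction to Paths}
We cut $W=[a,b]$ at points $a=p_0<p_1<\dots<p_m=b$. Given $p_i<b$, let $g_i$ be the least of $1,2,4,\dots$ such that $p_i+2g_i\ge b$ or the pass from $[p_i,p_i+2g_i]$ succeeds, and set $p_{i+1}=p_i+g_i$. For $0<i<m$ let
\[
 W_i=[p_{i-1},\min\{b,p_i+2g_i\}],
\]
and let $\Pi_i$ be the path formed by the nodes $u$ that lie in $W_i$ and have $p_i\in(u)$. Since $\sum g_i<|W|$, both the tested windows and the windows $W_i$ have total size $O(|W|)$.

\begin{lemma}\label{lem:paths}
Every $z\in\emb(v)$ lying in $W$ belongs to exactly one path $\Pi_i$.
\end{lemma}
\begin{proof}
Nodes of $\Pi_i$ start in $[p_{i-1},p_i-1]$, so the paths are disjoint. Choose $i$ such that $z$ starts in this range. The tree $P(v)$ does not embed in $[p_{i-1},p_i]$, because this window either failed a test or has only two points. Hence $\en(z)>p_i$, so $i<m$ and $p_i\in(z)$. If $p_i+2g_i\ge b$ we are done. Otherwise some $z'\in\emb(v)$ lies in $[p_i,p_i+2g_i]$. It starts after $z$ does, so $\en(z)\le\st(z')$ and $z$ lies in $W_i$.
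\end{proof}

\begin{description}
\item[$\Emb(v,W)$:] If $|W|<|P(v)|$, return. Otherwise generate the windows $W_i$ from left to right, skipping those with $|W_i|<|P(v)|$ or $\Pi_i=\emptyset$. For each, \emph{search} $\Pi_i$ for the lowest node $u$ such that the pass from $[u]$ succeeds. If $u$ exists and the pass from $(u)$ fails, output $u$.
\end{description}
By Lemmas~\ref{lem:pass} and~\ref{lem:paths} this outputs the required nodes from left to right. The paths are not stored. A scan of $W_i$ finds the node at a given position on $\Pi_i$, or the lowest one whose outer window contains a given window. It remains to implement the search.

\section{A Simple Algorithm}\label{sec:simple}
Binary search already gives the deterministic bound.

\begin{proof}[Proof of Theorem~\ref{thm:strahler}(i)]
Use Strahler spines. If $h(v)=0$, then $P(v)$ is a path. For each node $u$ lying in $W$, in postorder, we compute how many of the bottom nodes of this path embed in $T(u)$. This is the maximum over the children of $u$, plus one if $u$ has the next label. Thus $\Emb(v,W)$ takes $O(|W|)$ time and space.

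If $h(v)>0$, we use binary search on each $\Pi_i$. By Lemma~\ref{lem:cost} this takes $O(|W|\log n)$ time and makes requests of total volume $O(|W|\log n)$, all for nodes of smaller Strahler number. The time bound follows by induction. The recursion has depth at most $h$, so the space is $O(n)$.
\end{proof}

\section{A Faster Algorithm in Small Space}\label{sec:fast}
Let $K\le n$ be a parameter, and put $s=K\lceil\log n\rceil$ and $k=s^2$. We give a search that makes few requests for the side nodes of rank at most $K$. Until Lemma~\ref{lem:harmonic} we consider one search. We write $W$ for its window and $u_1,\dots,u_q$ for its path, from the bottom up.

\subsection{Restricting the Passes}
For a set $A\subseteq W$ of points, an \emph{$A$-pass} is a pass that discards every window disjoint from $A$. Let $\theta(A)$ be the least $x$ such that the $A$-pass from $[u_x]$ succeeds, or $q+1$ if there is none. By Lemma~\ref{lem:reverse} the $A$-pass succeeds for all larger $x$ as well. We want $\theta(W)$. The procedure $\Thr(A)$ below computes $\theta(A)$.

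If $|W|\le k$, we call $W$ \emph{small} and run $\Thr(W)$. Otherwise $W$ is \emph{large}. We partition it into $k$ \emph{cells}, which are windows of at most $2|W|/k$ points, and do the following.
\begin{enumerate}
\item Let $A$ be the union of $s$ independent random cells, and compute $x=\Thr(A)$. If $x=1$, return it.
\item With one ordinary pass from $[u_{x-1}]$, mark the cells $B$ with $\theta(B)<x$. These are the cells that meet a final window.
\item If no cell is marked, return $x$. If at most $2s$ are marked, return $\Thr$ of their union. Otherwise start again.
\end{enumerate}
This is correct because $\theta$ of a union of cells is the minimum over those cells. The expected number of marked cells is at most $\sum_{i=1}^k(1-i/k)^s<s$, so the expected number of attempts is at most two. Thus, for large $W$, the set $A$ always consists of at most $2s$ cells, and $|A|\le4|W|/s$.

\subsection{Implementation of the Search}
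Let $A^*=A$ if $W$ is large and $A^*=\emptyset$ if it is small. The procedure maintains indices with $\lo<\theta(A)\le\hi$. It works in stages, and in each stage some side nodes are \emph{active}. Number their steps $e=1,2,\dots$ in the order of the pass. Let $S_e(x)$ be the union of $A^*$ and the windows that remain just after the $e$th active step in the $A$-pass from $[u_x]$, and let $S_0(x)=W$. These sets shrink with $e$ and, by Lemma~\ref{lem:reverse}, grow with $x$. A pair $(t,e)$ is \emph{open} if $t\in S_e(\hi)\setminus S_e(\lo)$. Its \emph{index} is the least $x$ with $t\in S_e(x)$.

\begin{description}
\item[$\Thr(A)$:] Start with $X_c=\emb(c)$ for all $c$. All passes are $A$-passes.
\begin{enumerate}
\item If the pass from $[u_1]$ succeeds, return $1$. If the pass from $[u_q]$ fails, return $q+1$. Set $\lo=1$ and $\hi=q$.
\item Run stages $j=0,1,\dots$ until all side nodes of rank at most $K$ are \emph{frozen}. In stage $j$ the active nodes are the unfrozen ones of rank at most $\min\{K,2^{2^j}\}$.
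\begin{enumerate}
\item While there are more than $|W|$ open pairs, choose one uniformly at random and compute its index $x$. If the pass from $[u_x]$ fails, set $\lo=x$. If the pass from $[u_{x-1}]$ succeeds, set $\hi=x-1$. If neither happens, return $x$.
\item Freeze each active node $c$, with step number $e$, as follows. Let
\[
 I_e=A^*\cup\big(S_{e-1}(\hi)\setminus S_e(\lo)\big).
\]
Extend each maximal interval of $I_e$ by one point on both sides, within $W$, and request $c$ in each of the resulting windows. From now on $X_c$ is the set of nodes returned.
\end{enumerate}
\item Finish by binary search between $\lo$ and $\hi$.
\end{enumerate}
\end{description}

The sets $S_e(\lo)$ and $S_e(\hi)$ are found by two passes and kept as lists of intervals in balanced search trees. For large $W$ each has at most $2s$ intervals, since every remaining window meets $A$. For small $W$ each has at most $k$. In both cases the lists have total length $O(|W|)$.

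To find the index of an open pair $(t,e)$, let $a^-\le t\le a^+$ be the nearest points of $A$ on either side, where they exist. Since $t\notin A^*$, we have $t\in S_e(x)$ iff a window after the $e$th active step contains $[a^-,t]$ or $[t,a^+]$. By Lemma~\ref{lem:reverse}, two reverse passes give the least such $x$.

If $W$ is small, we store each frozen set $X_c$ in full. If $W$ is large, we store the windows requested in step 2(b) and, for each cell, the first two and the last two nodes of $X_c$ that start in it. To find the first or last node of $X_c$ lying in $J=[a,b]$, let $B$ be the cell containing $a$ or $b$, respectively. We make the \emph{repeated request} $(c,J\cap B)$ and ignore the answers that lie in none of the stored windows. We then take the best candidate among the remaining answers and the stored nodes.

\subsection{Correctness of the Search}
\begin{lemma}
The first or last node of a frozen set $X_c$ lying in $J$ is found correctly.
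\end{lemma}
\begin{proof}
Suppose that the desired node $z$ is not stored. Then its predecessor $z^-$ and its next two successors $z^+,z^{++}$ in $X_c$ start in the same cell $B$ as $z$. Hence $z$ lies in $B$. If $z$ is the first node in $J$, then $\st(z^-)<a\le\st(z)$, so $a\in B$. If it is the last, then $\en(z)\le b<\en(z^+)\le\st(z^{++})$, so $b\in B$. In both cases the repeated request returns $z$.
\end{proof}

\begin{lemma}
$\Thr(A)$ returns $\theta(A)$.
\end{lemma}
\begin{proof}
It suffices to show that freezing does not change the $A$-pass from $[u_x]$ for $\lo\le x\le\hi$. Suppose that this pass selects $z$ in the $e$th active step. That step removes all points of $[z]$ except one endpoint. Each removed point is in $A^*$ or in
\[
 S_{e-1}(x)\setminus S_e(x)\ \subseteq\ S_{e-1}(\hi)\setminus S_e(\lo),
\]
and hence in $I_e$. So $z$ lies in a requested window and remains in $X_c$. The sets $X_c$ only shrink and every selected node is retained, so the pass makes the same selections as before.
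\end{proof}

\subsection{Complexity of the Search}
We return to a whole call $\Emb(v,W)$. Let $\mu_r|W|$ be the expected total volume of its requests for $c_r$.

\begin{lemma}\label{lem:harmonic}
There is an absolute constant $C\ge1$ such that
\[
 \sum_{r\le\ell}\mu_r\le CH_\ell\quad\text{for all }\ell\le K,
 \qquad\text{and}\qquad \sum_r\mu_r\le C\log n .
\]
Apart from the requests, the call uses $O(|W|\log^2n)$ expected time and $O(K^3\log^2n)$ space.
\end{lemma}
\begin{proof}
The $K$ largest side nodes are found once, using a heap, in $O(|P(v)|\log n)$ time. The passes outside $\Thr$ have expected time and volume $O(|W|)$, and $\sum|W_i|=O(|W|)$. It thus suffices to prove the bounds for one run of $\Thr$, whose window we again call $W$.

Stage $j$ starts with at most $2^{2^j}|W|$ open pairs. An iteration of step 2(a) that does not return closes all pairs of index at most $x$ or all pairs of index at least $x$. With probability at least $1/2$ each of these groups contains at least a quarter of the open pairs. The stage therefore makes $O(2^j)$ passes and reverse passes in expectation, and the whole run makes $O(\log n)$.

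At step 2(b) at most $|W|$ pairs are open, and the sets $S_{e-1}(\hi)\setminus S_e(\hi)$ are disjoint. Hence
\[
 \sum_e|I_e|\le K|A^*|+2|W|=O(|W|),
\]
and the freezing in one stage has volume $O(|W|)$.

Next consider the repeated requests for one frozen node in one pass. The windows contained in a cell of $A$ contribute at most $|A|$. Every other window contains an endpoint of a cell of $A$. There are at most $4s$ of these windows, and each contributes at most $2|W|/k$. The total is $O(|W|/s)$, which also covers the single request made in a reverse pass. Over $K$ nodes and $O(\log n)$ passes, the repeated requests have expected volume $O(|W|)$.

For $\ell\le K$ let $j$ be least with $2^{2^j}\ge\ell$. The expected volume up to the end of stage $j$ is $O(2^j|W|)=O(H_\ell|W|)$. After that, nodes of rank at most $\ell$ receive only repeated requests. This proves the first inequality. The second follows from the number of passes.

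Search tree operations add a factor $O(\log n)$ to the time of a pass. The lists and frozen sets use $O(k)$ words for each of at most $K$ nodes.
\end{proof}

Summation by parts gives, for all $y_1\ge y_2\ge\dots\ge0$,
\begin{equation}\label{eq:abel}
 \sum_{r\le K}\mu_ry_r\le C\sum_{r\le K}\frac{y_r}{r}.
\end{equation}

\subsection{Complexity of the Tree Inclusion Algorithms}
The set of nodes that answers a request does not depend on how it is computed. We may therefore bound the cost of the recursion by linearity of expectation.

\begin{proof}[Proof of Theorem~\ref{thm:strahler}(ii)]
Use Strahler spines and $K=\lceil n^{1/4}\rceil$. The recursion has depth at most $\log n$, so the space is $O(n)$. Since $\log n=O(H_K)$, after increasing $C$ inequality~\eqref{eq:abel} holds with both sums taken over all ranks. Let $\lambda(v)=\lfloor\log|P(v)|\rfloor$ and
\[
 \phi(v)=(2C)^{h(v)}\binom{\lambda(v)+h(v)}{h(v)}.
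\]
If $h(v)=0$ there are no side nodes. Otherwise write $h=h(v)$ and $\lambda=\lambda(v)$. We have $h(c_r)\le h-1$ and $\lambda(c_r)\le\lambda-\lfloor\log r\rfloor$. Grouping the ranks by $\lfloor\log r\rfloor$ gives
\[
 \sum_r\mu_r\phi(c_r)\le C(2C)^{h-1}\sum_{i=0}^{\lambda}\binom{i+h-1}{h-1}=\frac{\phi(v)}2 .
\]
By induction, $\Emb(v,W)$ takes expected time $O(|W|\,\phi(v)\log^2n)$.
\end{proof}

For Theorem~\ref{thm:main} we must overcome the factor $C$. Fix an integer $\rho$ with $CH_\rho\le\rho/2$, so that also $C\le\rho/2$. Put
\[
 \eta=(2\rho)^{-\rho},\qquad \epsilon=\frac{\eta}{20\rho},\qquad K=\big\lceil(16C\eta^{-1}\log n)^2\big\rceil .
\]

\paragraph{Choice of Spine}
Let $v_{i+1}$ be the leftmost child of $v_i$ whose subtree has size at least $|P(v_i)|/(2\rho)$. The spine ends if there is no such child. This needs no preprocessing, since the $\Left$ steps at $v_i$ run until they meet $v_{i+1}$. Let $\sigma_r=|P(c_r)|/|P(v)|$, with $\sigma_r=0$ if $c_r$ does not exist.

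\begin{lemma}\label{lem:mass}
We have $\sigma_1\le1-1/(2\rho)$ and $\sigma_1+\dots+\sigma_\rho\le1-\eta$.
\end{lemma}
\begin{proof}
The first claim is immediate from the rule. For the second, remove the subtrees of $c_1,\dots,c_\rho$ and let $f_i$ be the fraction of $P(v_i)$ that remains. We have $f_d=1$ if no child of $v_d$ is removed, and $f_d\ge1/2$ otherwise. For $i<d$ we have $f_i\ge f_{i+1}$ if no child of $v_i$ is removed, and $f_i\ge f_{i+1}/(2\rho)$ otherwise. Hence $f_0\ge\eta$.
\end{proof}

\paragraph{Precomputing Large Side Nodes}
At the start of $\Emb(v,W)$ we flip a coin for each existing $c_r$ with $r\le\rho$. With probability $\pi_r=\sigma_\rho/\sigma_r$, its requests are answered by recursion as before. Otherwise $c_r$ is \emph{precomputed}. We call $\Emb(c_r,W)$ once and store the answers $z$ with $\en(z)-\st(z)\ge g$, where $g=|W|/\log n$. There are at most $\log n$ of them.

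If $g\le2$, all answers are stored and later requests for $c_r$ need no recursion. Otherwise we answer a request $(c_r,[a,b])$ from the stored nodes together with recursive calls on the windows $[x,x+2\lceil g\rceil]\cap[a,b]$, for $x=a,a+\lceil g\rceil,\dots$. Every answer that is not stored lies in one of these windows. They have at most $4g$ points each, and their total size is at most three times the volume of the request.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mass} the recursion has depth $O(\log n)$. By Lemma~\ref{lem:harmonic} each level uses $O(\log^8n)$ space.

Choose $\delta=O(1/\log\log n)$ with $3CH_\rho(4/\log n)^\delta\le\eta/16$. We show by induction that $\Emb(v,W)$ takes expected time at most $\Gamma|W|^{1+\delta}|P(v)|^{1-\epsilon}$, where $\Gamma=O(\log^2n)$. By Lemma~\ref{lem:harmonic}, it suffices that the recursive calls cost at most a $1-\eta/8$ fraction of this bound.

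The short windows used for precomputed nodes cost a fraction of at most $\eta/16$, by the choice of $\delta$. The ranks above $K$ cost at most $C\log n\cdot K^{-1/2}\le\eta/16$. The requests are independent of the coins, so the remaining calls cost a fraction of at most
\[
 \Lambda=\sum_{r\le\rho}\sigma_r^{1-\epsilon}(1-\pi_r+\pi_r\mu_r)+\sum_{\rho<r\le K}\mu_r\sigma_r^{1-\epsilon}.
\]
For $r\le\rho$ we have $\sigma_\rho\le\pi_r\sigma_r^{1-\epsilon}\le\sigma_\rho^{1-\epsilon}$. So~\eqref{eq:abel} gives
\[
 \Lambda\le\sum_{r\le\rho}\sigma_r^{1-\epsilon}-\rho\sigma_\rho+CH_\rho\,\sigma_\rho^{1-\epsilon}+C\sum_{r>\rho}\frac{\sigma_r^{1-\epsilon}}{r}.
\]
By the weighted AM--GM inequality, $\sigma_r^{1-\epsilon}\le\sigma_r+2\epsilon\sqrt{\sigma_r}\le\sigma_r+2\epsilon r^{-1/2}$. Replacing each $\sigma_r^{1-\epsilon}$ by $\sigma_r$ therefore changes the right side by at most $2\epsilon(\rho+CH_\rho+2C)\le5\rho\epsilon=\eta/4$. After the replacement the two middle terms have a nonpositive sum, and $C/r\le1/2$ in the last term. With $\tau=\sum_{r\le\rho}\sigma_r\le1-\eta$ we obtain
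\[
 \Lambda\le\tau+\frac{1-\tau}2+\frac\eta4\le1-\frac\eta4 .
\]
The three fractions sum to at most $1-\eta/8$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
For a Boolean function $f$, let $\D(f)$ and $\R(f)$ be its deterministic query complexity and its randomized query complexity with error $1/3$. Let $f^h$ be the $h$-fold composition of $f$ on disjoint variables. A string over $\{0,1,*\}$ is \emph{sabotaged} if it can be completed both to a $0$-input and to a $1$-input of $f$. The \emph{sabotage complexity} $\RS(f)$ is the least worst-case expected number of queries with which a randomized algorithm always finds a $*$ in a sabotaged string.

\begin{lemma}[Montanaro~\cite{Mon}, Tal~\cite{Tal}; Ben-David and Kothari~\cite{BK}]\label{lem:compose}
For every Boolean function $f$, $\D(f^h)=\D(f)^h$ and $\R(f^h)\ge\frac13\RS(f^h)\ge\frac13\RS(f)^h$.
\end{lemma}

We define a function $f$ on two tables with $L$ columns each, whose complexity far exceeds $2L$. We then encode $f^h$ using only $(2L)^h$ large blocks of text.

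\subsection{A Function on Tables}
Let $L$ be a multiple of $4$. A \emph{table} $M$ has bits $M(c,x)$ for $1\le c\le L$ and $-L\le x\le L$. For $0\le j\le L/2$, the \emph{walk from $-j$} is given by $x_0=-j$ and $x_c=x_{c-1}+M(c,x_{c-1})$. Let $\Phi(j)=x_L$. Walks cannot overtake each other, so $\Phi(j)-j$ is strictly decreasing. Define
\[
 \val(M)=\max\{j:\Phi(j)\ge j\},\qquad f(M,M')=1\iff\val(M)+\val(M')\ge L/2 .
\]
Let $\overline M(c,x)=1-M(c,c-1-L/2-x)$, where entries outside the table are read as $0$. A query to $(M,\overline M)$ amounts to at most one query to $M$. For a set $Z$ of columns let
\[
 \psi_Z(c)=\tfrac12\big(|\{z\in Z:z<c\}|-|\{z\in Z:z\ge c\}|\big).
\]
Adding a column to $Z$ changes each value of $\psi_Z$ by $\pm1/2$. We call $M$ \emph{$Z$-regular} if all columns outside $Z$ are zero, and $M(c,x)=1$ whenever $c\in Z$ and $|x-\psi_Z(c)|\le1/2$.

\begin{lemma}\label{lem:parity}
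If $M$ is $Z$-regular, then $f(M,\overline M)=1$ iff $|Z|$ is even.
\end{lemma}
\begin{proof}
If $x_c$ is the walk from $-j$ in $M$, then $c-L/2-x_c$ is the walk from $-(L/2-j)$ in $\overline M$. Hence $\val(\overline M)\ge L/2-j$ iff $\Phi(j)\le j$. It follows that $f(M,\overline M)=1$ iff $\Phi(j)=j$ for some $j$. For $j\in\{\lfloor|Z|/2\rfloor,\lceil|Z|/2\rceil\}$, regularity makes the walk advance in exactly the columns of $Z$, so $\Phi(j)-j=|Z|-2j$. The claim follows because $\Phi(j)-j$ is strictly decreasing.
\end{proof}

\begin{lemma}\label{lem:det}
If $L=48\cdot8^t$, then $\D(f)\ge tL/6$.
\end{lemma}
\begin{proof}
An adversary keeps a set $Z$, initially empty, and a radius $\Delta$, initially $8^t$. The \emph{corridor} consists of the entries with $|x-\psi_Z(c)|\le\Delta$. Columns outside $Z$ are zero, and columns in $Z$ are one throughout the corridor. A column is \emph{free} if it is outside $Z$ and has no queried entry in the corridor. There are $t$ phases of $L/6$ queries, each answered from the current table. We maintain that $|Z|\le2\cdot8^t$ and that, between phases, at most $L/3$ queried entries lie in the corridor.

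After the queries of a phase there are at most $L/2$ such entries, so at least $L/4$ columns are free. Split the first $L/4$ free columns into groups of $\Delta$ consecutive ones. The range of columns spanned by some group contains at most $2\Delta$ queried corridor entries. The adversary has two options. It can leave the table unchanged, or it can add this group to $Z$ and fill its corridor entries with ones. In both cases the new radius is $\Delta/8$.

Both possible new corridors lie within the old one. Outside the range of the group their centers differ by $\Delta/2$, so they are disjoint there. One of them therefore contains at most $L/4+\Delta\le L/3$ queried entries, and the adversary chooses it.

After $t$ phases $\Delta=1$ and a free column remains. Filling it or leaving it zero gives two regular tables that agree with all answers. By Lemma~\ref{lem:parity} they give different values of $f$.
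\end{proof}

\begin{lemma}\label{lem:rand}
For all sufficiently large $L$, $\RS(f)\ge4L$.
\end{lemma}
\begin{proof}
Let $N_{33}=1$. Choose $N_{32},\dots,N_1,L$ in this order, each sufficiently large in terms of the previous one, and put $\Delta_i=1000N_i$. We build a random table in 33 rounds, starting from zero. In round $i\le32$ each column is picked independently with probability $N_i/L$. In round 33 one uniformly random column is picked. Let $Z_i$ be the set of columns picked in the first $i$ rounds. A column $c$ first picked in round $i$ receives ones where $|x-\psi_{Z_{i-1}}(c)|\le\Delta_i$. Let $M_i$ be the table after round $i$.

The outcome is \emph{good} if round 33 picks a new column and, for every $i$, rounds $i,\dots,33$ make at most $\Delta_i$ picks. These rounds make at most $2N_i$ picks in expectation, so by Markov's inequality the outcome is good with probability at least $0.9$. In a good outcome $\psi$ moves by at most $\Delta_i/2$ from round $i$ onwards. Hence $M_{32}$ and $M_{33}$ are regular, with opposite parities. Our sabotaged input is $(M_{32},\overline M_{32})$ with a $*$ wherever it differs from $(M_{33},\overline M_{33})$, conditioned on a good outcome.

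We use a hybrid argument. Fix a decision tree and split its first $8L$ queries into 32 phases of length $L/4$. Without conditioning on goodness, answer phase $i$ from $M_i$. Call a query $(c,x)$ of phase $i$ \emph{bad} if $c$ is picked after round $i$ and $|x-\psi_{Z_i}(c)|\le2\Delta_{i+1}$. In a good outcome every entry set after round $i$ satisfies both conditions. So if the outcome is good and no query is bad, this run equals the run on the sabotaged input and finds no $*$.

Consider one query of phase $i$. Condition on the earlier rounds, with $|Z_{i-1}|\le L/4$ as in every good outcome. Condition also on the round-$i$ coins of the columns already queried in this phase. This determines $(c,x)$. At least $L/2$ columns outside $Z_{i-1}$ have unexposed coins, and at least $L/4$ of them contribute to $\psi_{Z_i}(c)$ with the same sign. The number picked among these is binomial with variance $\Omega(N_i)$, so it takes each value with probability $O(N_i^{-1/2})$. The second condition for being bad thus has probability $O(\Delta_{i+1}/\sqrt{N_i})$. Independently, the first has probability at most $2N_{i+1}/L$.

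Summing over phase $i$ gives $O(N_{i+1}^2/\sqrt{N_i})\le1/320$. So with probability at least $0.8$ the outcome is good and no query is bad. Every decision tree therefore needs at least $0.8\cdot8L$ queries in expectation to find a $*$, and by averaging so does every randomized algorithm.
\end{proof}

\subsection{Encoding the Function in Trees}
We write forests as sequences, and $a(G)$ for the tree with root label $a$ and child forest $G$. We define pattern forests $U_i$ and text forests $V_i$. The forest $U_0$ is one leaf, called a \emph{key}. The forest $V_0$ is a \emph{block} of $w$ leaves, called \emph{slots}. All keys in the final pattern have distinct labels. The \emph{bit} of a key $y$ and a block $B$ says whether the label of $y$ occurs in $B$. Only the labels of slots vary between instances.

Level $i\ge1$ uses three new labels $a,b,\#$. Let $F$ be $U_{i-1}$ with each key replaced by a sequence of leaves carrying all key labels. Every copy of $U_{i-1}$ embeds in $F$. Exponents denote sequences of fresh copies. Define
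\begin{align*}
 Q&=a\big((U_{i-1}\,\#)^{2L}\big),\\
 Y_{L/2}&=a\big((V_{i-1}\,\#\,F\,\#)^{L}\big),\\
 Y_j&=a\big(F\,\#\,b\;Y_{j+1}\;b\,F\,\#\big)\qquad(0\le j<L/2).
\end{align*}
With second copies $Q'$ and $Y'_0$, let
\[
 U_i=Q\;b^{L/2}\,Q',\qquad V_i=Y_0\,Y_0' .
\]

\begin{lemma}\label{lem:gadget}
Let $M$ be a table such that, whenever $1\le L/2+c+x\le2L$, the entry $M(c,x)$ says whether copy number $L/2+c+x$ of $U_{i-1}$ in $Q$ embeds in copy number $c$ of $V_{i-1}$ in $Y_0$. Let $M'$ be such a table for $Q'$ and $Y'_0$. Then $Q\sqsubseteq Y_j$ iff $j\le\val(M)$, and $U_i$ embeds in $V_i$ iff $f(M,M')=1$.
\end{lemma}
\begin{proof}
The roots of $Q$ and $Y_j$ match, and the forest below the root of $Q$ has no label $a$ or $b$. Deleting the nodes with these labels from $Y_j$ leaves
\[
 (F\,\#)^{L/2-j}\,(V_{i-1}\,\#\,F\,\#)^L\,(F\,\#)^{L/2-j}.
\]
In a sequence of forests it is optimal to embed in each the longest possible prefix of the remaining pattern trees. Call $U_{i-1}\#$ a \emph{unit}. The label $\#$ occurs only where it is displayed. Each outer factor $F\#$ therefore takes exactly one unit. A factor $V_{i-1}\#F\#$ takes two units if the next copy of $U_{i-1}$ embeds in its $V_{i-1}$. Otherwise $V_{i-1}\#$ takes a proper prefix of that copy, and $F\#$ completes this one unit.

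Until the pattern is exhausted, the number of units taken after $c$ middle factors is thus $L/2+c+x_c$, where $x_c$ is the walk from $-j$. All $2L$ units are taken iff $2L+x_L-j\ge2L$, that is, iff $\Phi(j)\ge j$. This proves the first claim.

The nodes labeled $a$ in $V_i$ form two paths. An embedding of $U_i$ must therefore map the roots of $Q$ and $Q'$ to the roots of some $Y_j$ and $Y'_{j'}$. Exactly $j+j'$ leaves labeled $b$ lie between these nodes, which proves the second claim.
\end{proof}

By induction, we can identify each key--block bit with a variable of $f^h$ or with the constant $0$, so that $U_h$ embeds in $V_h$ iff $f^h=1$. There are $(4L)^h$ keys and $(2L)^h$ blocks. Let $N=(8L^2)^h$ be the number of bits. The pattern, and the text outside the blocks, have $L^{O(h)}$ nodes.

\subsection{From Comparisons to Queries}
\begin{lemma}\label{lem:sim}
Let $w\ge100N^2$, and suppose that a comparison algorithm decides whether $U_h$ embeds in $V_h$ with at most $q$ comparisons. If it is deterministic, then $\D(f^h)\le4q/w$. If it is randomized with error at most $1/4$, then $\R(f^h)=O(q/w+1)$.
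\end{lemma}
\begin{proof}
In the deterministic case we may assume $q<Nw$, since $\D(f^h)\le N$. We simulate the algorithm with all slots initially unassigned. A comparison between an unassigned slot and any other node is answered ``different''. For each key $y$ and block $B$ we count the comparisons between unassigned slots of $B$ and nodes that already have the label of $y$. When the count reaches $\lceil w/4\rceil$, we query the bit. This makes at most $4q/w$ queries.

If the bit is $1$, we give the label to an unassigned slot of $B$ that has taken part in at most $4N$ comparisons, none of them with a node that now has this label. Such a slot exists. Fewer than $w/2$ slots have too many comparisons, at most $N$ are assigned, at most $\lceil w/4\rceil$ were counted, and at most $4N^2$ were compared with a slot that was assigned later. When the algorithm stops, any values of the unqueried bits can be realized in the same way, with distinct new labels on the remaining slots. This contradicts no answer, so the output is the value of $f^h$.

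In the randomized case, choose for each block an independent uniformly random injection from the keys to its slots. A key \emph{owns} its images and all nodes outside the blocks that carry its label. A slot gets the label of its owner if the corresponding bit is $1$. All other slots get distinct new labels. Initially every slot is \emph{hidden}. A \emph{hit} is a comparison between two distinct nodes with the same owner, at least one of which is a hidden slot. At a hit we query the bits of the at most two slots involved, and they cease to be hidden. All other comparisons can be answered without queries.

Fix the input and the coins of the algorithm. The run up to the $r$th hit is determined by the times of the hits, together with the owner at each hit between two hidden slots. This description prescribes one value of an injection for each hidden slot in a hit, and each such value has conditional probability at most $1/(w-N)\le2/w$. After summing over owners, a hit between two hidden slots contributes a factor of at most $N(2/w)^2\le2/w$. The probability of at least $r$ hits is therefore at most $\binom qr(2/w)^r\le(2eq/(rw))^r$. Stopping at hit number $\lceil4eq/w\rceil+10$ adds at most $2^{-10}$ to the error.
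\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w=\lfloor n/(2(2L)^h)\rfloor$. There is an absolute constant $\kappa$ such that $L^{\kappa h}\le n$ implies $w\ge100N^2$ and, at level $h$, $|Q|\le|Y_0|\le n$. The tree $Q$ has depth $h$. By Lemma~\ref{lem:gadget}, solving the tree inclusion problem for $(Q,Y_0)$ and $(Q',Y'_0)$ reveals $\val(M)$ and $\val(M')$, and so decides whether $U_h$ embeds in $V_h$.

For (i), take the largest $t$ such that $L=48\cdot8^t$ satisfies $L^{\kappa h}\le n$. If $\gamma$ is small enough, then $t/12\ge\gamma h^{-1}\log n$. Lemmas~\ref{lem:compose}, \ref{lem:det}, and~\ref{lem:sim} give $\Omega(w(tL/6)^h)=\Omega(n(t/12)^h)$ comparisons.

For (ii), let $L$ be a large constant, and let $\gamma\le1/(\kappa\log L)$. Repetition and truncation reduce the total error to $1/4$ and turn the expected bound into a worst-case bound, at a constant-factor cost. Lemmas~\ref{lem:compose}, \ref{lem:rand}, and~\ref{lem:sim} give $\Omega(w(4L)^h)=\Omega(2^hn)$ comparisons.
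\end{proof}

Adding roots with a common new label to $U_h$ and $V_h$ gives the same bounds for merely deciding $P\sqsubseteq T$, with patterns of depth $h+1$.

\section{Conclusion}
Tree inclusion can be solved in strongly subquadratic expected time and polylogarithmic space simultaneously. For comparison algorithms, almost linear time is possible exactly when the bound on the Strahler number of the pattern is $o(\log n_T)$. The worst-case exponent remains open, and our bounds on it are far apart. We also do not know whether Theorem~\ref{thm:main} can be derandomized, or whether a superlinear lower bound on the word RAM follows from a standard hypothesis.

\end{document}
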